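# Instantons in the large orbifold limit of 5d indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large $n$ limit of the index of 5d $U(N)$ gauge theories on $S^1\times S^4/\mathbb Z_n$ at every instanton number. For the maximally supersymmetric theory we prove an exact factorization of the instanton partition function at finite $n$. It implies that, up to corrections of order $x^n$ in the superconformal fugacity, the full 5d index is a 4d Schur index with an explicit 't Hooft line at each pole, including monopole bubbling. Instantons wrapping the orbifold quiver do not decouple, but resum into a plethystic exponential of adjoint 't Hooft lines. In the pure theory, and with fundamental matter, $m$ such instantons shift the 't Hooft charge by $m$ times the highest root and contribute a factor $1/(x^2;x^2)_m$.

## 1 Introduction

Localization expresses the index of a 5d gauge theory as an integral of a one-loop factor and two instanton partition functions, one for each pole of $S^4$ [1]. Replacing $S^4$ by $S^4/\mathbb Z_n$ connects this quantity with four dimensions. As $n$ grows the Hopf circle shrinks, and Kronheimer's correspondence [2] suggests that the poles turn into 't Hooft lines. Such lines have their own non-perturbative effect, monopole bubbling, which was computed in [3, 4] and included in the 4d index in [5].

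Mekareeya and Rodríguez-Gómez [6] showed that the perturbative parts of the two indices agree as $n\to\infty$. They also observed that bubbling indices are partition functions of instantons on an auxiliary ALE space. The limit of the 5d instanton sum was left open, with two puzzles. First, bubbling depends on two charges $(B,v)$, while the 5d sum appeared to depend on a single monodromy. Second, the instantons of the $U(1)$ theory leave behind an unexplained hypermultiplet. They speculated that bubbling might arise as a ratio of instanton sums.

Bubbling has since become much better understood. Brennan, Dey and Moore identified its moduli spaces with linear quiver varieties [7]. It has also been reproduced from products of minuscule 't Hooft operators [8, 9], which are Macdonald operators in the $\mathcal N=2^*$ theory [10]. In 5d terms, these results describe sectors in which a node of the circular orbifold quiver is empty. The index also contains sectors which wrap the whole quiver, and these contribute at orders in $x$ that do not grow with $n$. As far as we know, their limit has been found only in the abelian theory and in special examples [6].

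In this paper we compute the limit in all these sectors, for every $N$ and every fixed 't Hooft charge. No ratio is needed: $B$ is the first Chern class of the instanton, and $v$ is its monodromy at infinity. The wrapped instantons dress the 't Hooft line by an explicit operator, whose abelian case accounts for the extra hypermultiplet. We take the localization formulas as definitions, and all results are identities of formal series.

Section 2 defines the two indices. Section 3 states the large orbifold limit of the maximally supersymmetric theory, and section 4 derives it from an exact formula at finite $n$. Section 5 treats the pure theory and fundamental matter, and section 6 lists open questions. Two computations are given in the appendices.

## 2 Orbifold indices and 't Hooft line indices

Until section 5 we consider $U(N)$ with one adjoint hypermultiplet, whose flavour fugacity is $u$. Put $t_1=xy$, $t_2=x/y$, $q=x^2$ and $t=xu$. The plethystic exponential is normalized by $\mathrm{PE}[w]=1/(1-w)$. The 4d single-letter Schur index is $f=1+g$, where

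$$g=-\frac{(1-t)(1-q/t)}{1-q}.\tag{2.1}$$

A pair of tangent weights $(w,q/w)$ contributes

$$\zeta(w)=\frac{x\,(u+u^{-1}-w/x-x/w)}{(1-w)(1-q/w)}=1+\frac{g}{1-w}-\frac{g}{1-w/q}=\zeta(q/w).\tag{2.2}$$

### 2.1 Instanton contribution

Represent the monodromy by $v\in\mathbb Z^N$ and write the gauge fugacities as $y^{v_\alpha}z_\alpha$. The orbifold then acts by $y\to e^{2\pi i/n}y$.

Let the Young diagram $Y_\alpha$ have rows $\lambda^\alpha_i$ and columns $\tilde\lambda^\alpha_j$. Its box $(i,j)$ has *content* $v_\alpha+j-i$, and its *colour* is the content modulo $n$. The instanton partition function is

$$Z^{(n)}_{v,k}=\sum_{\vec Y}\prod_{\alpha,\beta}\ {\prod_{(i,j)\in Y_\alpha}}'\ \zeta\Big(y^{v_\alpha-v_\beta}\frac{z_\alpha}{z_\beta}\,t_1^{\lambda_i^\alpha-j+1}\,t_2^{\,i-\tilde\lambda_j^\beta}\Big).\tag{2.3}$$

The sum is over tuples with $k_c$ boxes of colour $c$. The prime keeps the factors whose power of $y$ is divisible by $n$. This is the formula of [6] with $t_1\leftrightarrow t_2$, normalized as in [5].

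The first Chern class is given by the numbers $\#\{v_\alpha\equiv c\}+k_{c+1}+k_{c-1}-2k_c$. We fix them to be $\#\{B_\alpha\equiv c\}$, where $n\ge B_1\ge\dots\ge B_N\ge0$. The condition $B_N\geq0$ costs nothing, since a common shift of $B$ and $v$ only relabels colours. Each compatible monodromy has a unique representative with

$$v_1\ge\dots\ge v_N\ge v_1-n,\qquad \textstyle\sum_\alpha v_\alpha=\sum_\alpha B_\alpha .\tag{2.4}$$

The allowed $k$ are then labelled by one integer $m$, which counts wrapped instantons:

$$k_c=m+\sum_{s\equiv c}K_s,\qquad K_s=\sum_\alpha\big[\max(B_\alpha-s,0)-\max(v_\alpha-s,0)\big].\tag{2.5}$$

We set $Z^{(n)}(B,v;Q)=\sum_mQ^mZ^{(n)}_{v,k}$, with $k$ given by (2.5).

### 2.2 Perturbative contribution and the 5d index

The one-loop factor and the Haar measure combine into

$$d\mu^{(n)}_v=\frac1{|W_v|}\prod_\alpha\frac{dz_\alpha}{2\pi iz_\alpha}\ \mathrm{PE}\Big[N-\Big\{\frac{(1-t)(1-q/t)}{(1-t_1)(1-t_2)}\sum_{\alpha,\beta}y^{v_\alpha-v_\beta}\frac{z_\alpha}{z_\beta}\Big\}\Big].\tag{2.6}$$

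The braces keep powers of $y$ divisible by $n$, and $W_v$ is the Weyl group of the unbroken gauge group. The index at fixed first Chern class is

$$\mathcal I^{(n)}_B=\sum_{v}\oint d\mu_v^{(n)}\,Z^{(n)}(B,v;Q)\,Z^{(n)}(B,v;\bar Q),\tag{2.7}$$

with $v$ as in (2.4). The physical value is $\bar Q=1/Q$. The instanton number is $\sum_ck_c/n=m+(B^2-v^2)/2n$, and at this value its last term cancels between the poles. We keep $Q$ and $\bar Q$ independent.

The integral is a constant term, taken order by order in $x$. It is well defined because (2.3) is a character on a variety proper over a cone, so its $x$-coefficients are Laurent polynomials in $z$ (cf. [11]).

### 2.3 The 4d 't Hooft line index

The bubbling index $Z_{\rm mono}(B,v)$ of [4] is (2.3) with $n=\infty$. The diagrams have $K_s$ boxes of content $s$, and only $y$-independent factors are kept.

Let $T_\alpha$ be the shift $z_\alpha\to qz_\alpha$. The minuscule 't Hooft operators are

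$$D_r=\sum_{|I|=r}\ \prod_{\alpha\in I,\ \beta\notin I,\ \alpha>\beta}\zeta(qz_\alpha/z_\beta)\ \prod_{\alpha\in I}T_\alpha .\tag{2.8}$$

Up to normalization they are conjugate to Macdonald's operators, so they commute [12, Ch. VI].

For a symmetric Laurent polynomial $G(U_1,\dots,U_N)$, let $\widehat G$ be the operator obtained by replacing each elementary symmetric function $e_r$ by $D_r$. Let $\langle G\rangle_v$ be the coefficient of $T^v$ in $\widehat G$, evaluated at $z_\alpha\to x^{-v_\alpha}z_\alpha$. The 4d index with lines $G$ and $G'$ at the poles is

$$\mathcal I_{4d}[G,G']=\sum_{v_1\ge\dots\ge v_N}\oint d\mu_v\,\langle G\rangle_v\langle G'\rangle_v .\tag{2.9}$$

Here $d\mu_v$ is (2.6) with only the $y$-independent terms kept, so its exponent is $N+g\sum_{\alpha,\beta} x^{|v_\alpha-v_\beta|}z_\alpha/z_\beta$.

Put $E_B=\prod_re_r^{B_r-B_{r+1}}$, with $B_{N+1}=0$. Lemma 1 below shows that $\langle E_B\rangle_v=Z_{\rm mono}(B,v)$, as expected from [4, 8, 9]. Hence $\mathcal I_{4d}[E_B,E_B]$ is the 't Hooft line index of [5].

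## 3 Large orbifold limit of the full index

Let $B'_j=\#\{\alpha:B_\alpha\ge j\}$ and $\chi=\sum_{\alpha,\beta}U_\alpha/U_\beta$. With $\vartheta(w)=\prod_{l\ge0}(1+Q^lw)(1+Q^{l+1}/w)$, define

$$\Theta(X)=\prod_\alpha\vartheta(XU_\alpha)=\sum_{e\in\mathbb Z}X^e\Theta_e,\qquad F=\mathrm{PE}\Big[\frac{Q}{1-Q}\,g\,\chi\Big].\tag{3.1}$$

We write $\simeq$ when, at each order in $Q$ and $\bar Q$, two series differ by $O(x^{n-C})$. The constant $C$ depends only on $N$, $B$ and that order.

> **Theorem 1.** Let $G_B(Q)=F\prod_{j=1}^n\Theta_{B'_j}$. Then
> $$Z^{(n)}(B,v;Q)\simeq\langle G_B(Q)\rangle_v,\qquad \mathcal I_B^{(n)}\simeq\mathcal I_{4d}[G_B(Q),G_B(\bar Q)].\tag{3.2}$$

Since $G_B(0)=E_B$, the leading term is the 4d 't Hooft line index with all its bubbling. The theta functions have the form of the D4–D6 fermion partition function of [13]. The factor $F$ is new.

The coefficients of $G_B$ grow polynomially with $n$, because there are $n$ species of fractional instantons. A universal factor removes this growth. Introduce variables $X_s$ with $X_{s+n}=QX_s$, and give a box of colour $c$ the fugacity $\mathfrak q_c=X_{c+1}/X_c$. Multiply $\sum_k\mathfrak q^kZ^{(n)}_{v,k}$ by the affine $\mathfrak{sl}_n$ Weyl denominator

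$$\Delta=\prod_{1\le i<j\le n}(1-X_j/X_i)\ \prod_{l\ge1}\Big[(1-Q^l)^{n-1}\prod_{i\ne j}(1-Q^lX_i/X_j)\Big],\tag{3.3}$$

which is independent of $x,y,z,u$. Extract the sectors (2.5) as before, and call the results $\widetilde Z^{(n)}$ and $\widetilde{\mathcal I}^{(n)}_B$.

> **Theorem 2.** Let $s_B$ be the Schur polynomial, and set
> $$L_B(Q)=s_B(U)\ \mathrm{PE}\Big[\frac{Q}{1-Q}\,f\,\chi\Big].\tag{3.4}$$
> Then $\widetilde Z^{(n)}(B,v;Q)\simeq\langle L_B(Q)\rangle_v$ and $\widetilde{\mathcal I}^{(n)}_B\simeq\mathcal I_{4d}[L_B(Q),L_B(\bar Q)]$. In particular, the limit $n\to\infty$ exists at every instanton number.

Thus the limit is the irreducible 't Hooft line of charge $B$, dressed by a tower of adjoint lines. In the S-dual frame $U$ is the gauge holonomy. The two poles and the 4d fields then formally combine into $\mathrm{PE}[f\chi\sum_{l\in\mathbb Z}Q^l]$, the Kaluza–Klein tower expected from six dimensions. The proofs do not use S-duality.

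**Example: one wrapped instanton.** Take $B=v=0$ and $m=1$. One diagram is a hook with $n$ boxes and the others are empty, so (2.3) gives

$$\sum_\alpha\prod_{\beta\ne\alpha}\zeta(qz_\alpha/z_\beta)\ \sum_{l=0}^{n-1}\zeta(t_1^nq^{-l})=Z_{\rm mono}(\theta,0)\Big(n+g\,\frac{1-q^n}{(1-t_1^n)(1-t_2^n)}\Big),$$

where $\theta=(1,0,\dots,0,-1)$. The coefficient of $Q$ in $G_0$ is $(n+g)E_\theta$, in agreement with Theorem 1. The error is exactly of order $x^n$, so the exponent $n$ cannot be improved.

## 4 Exact factorization at finite $n$

### 4.1 The partition function as a difference operator

We encode Young diagrams by particles and holes (cf. [14]). A *configuration* is a sequence of subsets $I_s\subset\{1,\dots,N\}$, $s\in\mathbb Z$, which are empty for $s\gg0$ and full for $s\ll0$. Call $(s,\alpha)$ a particle on strand $\alpha$ if $\alpha\in I_s$, and a hole otherwise. Define

$$h_\alpha(s)=\#\{s'>s:\alpha\in I_{s'}\},\qquad \xi_\alpha(s)=z_\alpha t_1^sq^{h_\alpha(s)}.$$

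The charge $v(I)$ is given by $v_\alpha=h_\alpha(s)+s$ for $s\ll0$.

A residue class of sites modulo $n$ is a *runner*. An *inversion* is a particle $(s,\alpha)$ and a hole $(s',\beta)$ on the same runner, with $(s,\alpha)>(s',\beta)$ lexicographically. Let $W(I)$ be the product of $\zeta(q\xi_\alpha(s)/\xi_\beta(s'))$ over all inversions, and set

$$\mathcal Z_n=\sum_IW(I)\prod_sX_s^{|I_s|-N[s\le0]}\ T^{v(I)} .\tag{4.1}$$

Here $[s\le0]$ is $1$ if $s\le0$ and $0$ otherwise. In terms of $X_1,\dots,X_n$ this is a power series in $Q$, with finitely many terms at each order.

> **Lemma 1.** For $v$ as in (2.4), $Z^{(n)}(B,v;Q)$ is the coefficient of $X^{B'}T^v$ in $\mathcal Z_n$, evaluated at $z\to x^{-v}z$. Likewise $Z_{\rm mono}(B,v)=\langle E_B\rangle_v$ for dominant $v$.

The proof is in appendix A.

Write $\mathsf Z(X;p)=\sum_eX^e\mathsf Z_e(p)$ for $\mathcal Z_1$ with $X_1=X$ and $t_1=p$, at fixed $q$. Label its sites by the rows $l=s-1$. A configuration of charge $\mu$ then carries $Q^\ell$, where

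$$\ell=\sum_{l\ge0}l\,|I_l|+\sum_{l<0}|l|\,(N-|I_l|)\ \ge\ \sum_\alpha\tfrac12\mu_\alpha(\mu_\alpha-1).\tag{4.2}$$

An inversion between $(l+b,\alpha)$ and $(l,\beta)$ has *type* $(\alpha,\beta,b)$. Its factor is $\zeta(p^bq^hz_\alpha/z_\beta)$, where $0\le b\le\ell$ and $|h|$ is bounded in terms of $N$ and $\ell$. If only the factors with $b=0$ are kept, each row contributes a generating function of the $D_r$, and $\mathsf Z(X;p)$ becomes $\widehat\Theta(X)$.

### 4.2 Splitting into $n$ factors

> **Lemma 2.** With $p=t_1^n$,
> $$\mathcal Z_n=\mathsf Z(X_n;p)\,\mathsf Z(X_{n-1};p/q)\cdots\mathsf Z(X_1;p/q^{n-1}).\tag{4.3}$$
> Moreover, for generic $p$,
> $$\mathsf Z(X;p)\,\mathsf Z(X';p/q)=\mathsf Z(X';p)\,\mathsf Z(X;p/q).\tag{4.4}$$

Equation (4.3) is an operator form of the gluing formula on the resolved ALE space [15]. Orbifold and resolved counting can differ for other matter contents [16], so we give a direct proof.

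*Proof.* Let $n\ge2$, and let $\tau_j$ exchange $s\leftrightarrow s+1$ for all $s\equiv j$. For $\pi$ in the affine Weyl group generated by the $\tau_j$, replace the monomial in (4.1) by $\prod_sX_{\pi(s)}^{|I_s|-N[\pi(s)\le0]}$. We first show that the sum does not depend on $\pi$, by comparing $\pi$ with $\pi\tau_j$.

Consider the pairs $a=(s,\alpha)$ with $s\equiv j$. Call $a$ *movable* if strand $\alpha$ has exactly one particle on the sites $s,s+1$. Fix everything except the positions of the movable particles. Let $A$ be the finite set of movable pairs, and $J\subset A$ those whose particle is at $s+1$.

The charge and the quantities $\eta_a=\xi_\alpha(s+1)$ do not depend on $J$. For $a>a'$, with at least one of them movable, the inversions on the two runners contribute as follows:

- If $a$ is doubly occupied, or $a'$ is doubly empty, they give $\zeta(q\eta_a/\eta_{a'})$ for either position of the movable particle.
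- If $a\in J$ and $a'\in A\setminus J$, they give $\zeta(q\eta_a/\eta_{a'})$.
- If $a\in A\setminus J$ and $a'\in J$, they give $\zeta(\eta_a/\eta_{a'})=\zeta(q\eta_{a'}/\eta_a)$.

All other cases give $1$. The weights with $|J|=r$ therefore add up to a fixed multiple of

$$\sum_{|J|=r}\ \prod_{a\in J,\ a'\in A\setminus J}\zeta(q\eta_a/\eta_{a'}).$$

This is the coefficient of $\prod_aT_a$ in $D_rD_{|A|-r}$ for $|A|$ variables. By commutativity it is invariant under $r\to|A|-r$. Passing from $\pi$ to $\pi\tau_j$ acts on the monomial by the same exchange, so the sum is unchanged.

Now take $\pi(j+nl)=j+n(l-a_j)$ for $1\le j\le n$, with $\sum a_j=0$ and $a_{j+1}-a_j>2m+1$. Modulo $Q^{m+1}$, runner $j$ carries a one-runner configuration shifted by $a_j$ rows. Call its charge $\mu^{(j)}$ and its height function $h^{(j)}$. Its inversions lie in the rows $a_j+l$ with $|l|\le m$. In those rows the runners $j'>j$ are full and the runners $j'<j$ are empty. Hence, up to a factor depending only on $j$,

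$$\xi_\alpha\big(j+n(a_j+l)\big)=z_\alpha\,q^{\sum_{j'>j}\mu^{(j')}_\alpha}\,\big(p\,q^{j-n}\big)^l\,q^{h^{(j)}_\alpha(l)} .$$

These are the weights in the product (4.3). Finally, (4.4) follows from (4.3) for $n=2$ and the invariance under $\tau_1$. ∎

### 4.3 The two ends of the product

Let $R=\mathbb Q(z,y)[u^{\pm1}][[x]]$. By (2.2), for every monomial $w_0\ne1$ in $z$ and $y$,

$$\zeta(x^aw_0)\in R,\qquad \zeta(x^aw_0)=1+O(x^{|a|-2}).\tag{4.5}$$

From now on $p=x^\sigma y^n$ with $\sigma\in\mathbb Z$. We regard each coefficient $A_\mu(z)$ of an operator as the function $\nu\mapsto A_\mu(x^\nu z)$ from $\mathbb Z^N$ to $R$, so that $T^\mu$ translates $\nu$ by $2\mu$. We work modulo $Q^{m+1}$ and take limits in $R$ at each $\nu$. Constants $C$ may depend on $N$, $m$ and a bound on $\nu$. Then (4.5) gives

$$\mathsf Z(X;p)=\widehat\Theta(X)+O(x^{|\sigma|-C}).\tag{4.6}$$

Call an operator *admissible* if it equals $1+O(Q)$ and its $Q^\ell$ term has only shifts with $|\mu_\alpha|\le\ell$. Admissible operators form a group, which contains $\mathsf Z_0(p)$ and $\widehat\Theta_0$ by (4.2).

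Consider a product of admissible operators and their inverses. Its coefficients at $\nu$ are integer polynomials in the coefficients of the factors at points $\nu'$ with $|\nu'_\alpha-\nu_\alpha|\le2m$. This gives a uniform estimate:

> $(*)$ If each factor is changed by $O(x^L)$ at these points, the product changes by $O(x^L)$, whatever the number of factors.

By (4.6) and $(*)$, the following limits exist:

$$\begin{aligned}\Psi_+(p)^{-1}&=\lim_{L\to\infty}\widehat\Theta_0^{-L}\,\mathsf Z_0(q^Lp)\cdots\mathsf Z_0(qp),\\ \Psi_-(1/p)^{-1}&=\lim_{L\to\infty}\mathsf Z_0(p)\cdots\mathsf Z_0(q^{1-L}p)\,\widehat\Theta_0^{-L}.\end{aligned}\tag{4.7}$$

They are admissible and independent of the $X_j$. Also, $\Psi_+(t_1^n)$ and $\Psi_-(t_2^n)$ are both $1+O(x^{n-C})$.

> **Theorem 3.** For every $n\ge1$,
> $$\mathcal Z_n=\Psi_+(t_1^n)\ \widehat F\ \prod_{j=1}^n\widehat\Theta(X_j)\ \Psi_-(t_2^n).\tag{4.8}$$

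To prove this, use (4.4) to move $\mathsf Z(X;p)$ through each product in (4.7), and apply (4.6) at the far end. This gives

$$\mathsf Z(X;p)=\Psi_+(p)\,\widehat\Theta(X)\,\Psi_+(p/q)^{-1}=\Psi_-(1/p)^{-1}\,\widehat\Theta(X)\,\Psi_-(q/p).\tag{4.9}$$

The product (4.3) now telescopes. It remains to show that

$$\mathcal F(p):=\Psi_+(p)^{-1}\,\Psi_-(1/p)^{-1}$$

equals $\widehat F$.

### 4.4 The middle factor

We compute $\mathcal F$ for widely separated gauge fugacities, and then show that this limit determines it. The calculation is a factorization over walls, in the spirit of [17]. The resulting product over positive affine roots resembles the affine Gindikin–Karpelevich formula [18].

Choose $c\in\mathbb Z^N$ such that the numbers $(c_\beta-c_\alpha)/b$, for $\alpha\ne\beta$ and $1\le b\le m$, are distinct and nonzero. Evaluate all coefficients at $\nu+2Mc$, with $M$ large. A factor of type $(\alpha,\beta,b)$ then has $x$-exponent

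$$b\sigma+2M(c_\alpha-c_\beta)+O(1).$$

It is close to $1$ unless $\sigma$ is near a *wall*. Each type with $\alpha\ne\beta$ and $b\ge1$ has its own wall, at $\sigma=2M(c_\beta-c_\alpha)/b$. The types with $\alpha=\beta$ share the wall $\sigma=0$. The types with $b=0$ have no wall.

For a given wall, let $\mathsf W(X;p)$ be $\mathsf Z(X;p)$ with all factors not belonging to that wall replaced by $1$. We write $G|_T$ for the result of the substitution $U_\alpha\to T_\alpha$.

> **Lemma 3.** For each wall there is an admissible $\Phi(p)$ with
> $$\mathsf W(X;p)\,\Phi(p/q)=\Phi(p)\,\Theta(X)|_T .$$
> At distance $d$ above or below the wall, $\Phi=\Phi_\pm+O(x^{d-C})$, where $\Phi_\pm$ do not depend on $z$ or $p$. The ratio $\Phi_+\Phi_-^{-1}$ equals $\mathrm{PE}[gQ^bT_\alpha/T_\beta]$ for the wall $(\alpha,\beta,b)$, and $\mathrm{PE}[NgQ/(1-Q)]$ for the wall $\sigma=0$.

The proof is in appendix B.

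By (4.7), $\mathcal F$ is a limit of long products of $\mathsf Z_0$'s with decreasing $\sigma$, multiplied at both ends by inverse powers of $\widehat\Theta_0$. Cut the $\sigma$ axis midway between consecutive walls. On each piece replace $\mathsf Z_0$ by the corresponding $\mathsf W_0$, and replace $\widehat\Theta_0$ by $\Theta_0|_T$. By (4.5) and $(*)$, the total error is $O(x^{\delta M-C})$ for some $\delta>0$, uniformly in the length of the product.

By Lemma 3, a piece with $K$ factors telescopes to $\Phi_+(\Theta_0|_T)^K\Phi_-^{-1}$, with an error of the same order. These operators commute, and the powers of $\Theta_0|_T$ cancel. Therefore, modulo $Q^{m+1}$,

$$\lim_{M\to\infty}\mathcal F\big|_{\nu+2Mc}=\prod_{b\ge1}\prod_{\alpha,\beta}\mathrm{PE}[gQ^bT_\alpha/T_\beta]=F|_T .\tag{4.10}$$

The operator $\widehat F$ has the same limit, since $D_r\to e_r|_T$.

Next, (4.9) gives $\widehat\Theta(X)\mathcal F(p/q)=\mathcal F(p)\widehat\Theta(X)$. Comparing the coefficients of $X^0$ and $X^r$ shows that $\mathcal F(p)$ commutes with $\widehat\Theta_r\widehat\Theta_0^{-1}=D_r+O(Q)$.

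Suppose that $\mathcal F\ne\widehat F$. The lowest nonzero $Q$-coefficient $\sum_\mu A_\mu T^\mu$ of their difference then commutes with every $D_r$. Let $\mu$ be its lexicographically largest shift. The leading term of $D_r$ is $T_1\cdots T_r$, with coefficient $1$. Hence $A_\mu$ is invariant under $T_1\cdots T_r$ for every $r$, and so under all translations by $2\mathbb Z^N$. By (4.10),

$$A_\mu(\nu)=\lim_{M\to\infty}A_\mu(\nu+2Mc)=0$$

for every $\nu$, a contradiction. This proves Theorem 3. ∎

### 4.5 Proof of Theorems 1 and 2

Take the coefficient of $X^{B'}$ in (4.8). Only $B_1$ of the numbers $B'_j$ are nonzero, and $\widehat\Theta_0$ is admissible. Thus the shifts $v$ occurring at order $Q^m$ are bounded independently of $n$, and the outer factors are $1+O(x^{n-C})$ at all relevant points. Lemma 1 gives the first part of (3.2). For bounded $v$, the $y$-dependent terms in (2.6) are $O(x^{n-C})$, which gives the second part.

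For Theorem 2, multiply (4.8) by $\Delta$. We need the coefficient of $X^{B'}$ in $\Delta\prod_j\Theta(X_j)$. Write $p_k=\sum_jX_j^k$ and $|B|=\sum_\alpha B_\alpha$. By the Weyl integration formula, followed by $X\to-X$, this coefficient is

$$\frac{(-1)^{|B|}}{(Q;Q)_\infty}\int_{U(n)}dX\ \overline{s_{B'}(X)}\ \exp\Big(-\sum_{k\ge1}\frac{Q^kp_k\bar p_k+p_k\,p_k(U)+Q^k\bar p_k\,p_k(U^{-1})}{k(1-Q^k)}\Big).$$

In degree at most $n$, the moments of the $p_k$ are exactly those of independent complex Gaussians with weight $e^{-p_k\bar p_k/k}$ [19]. This applies at order $Q^m$ once $n\ge|B|+m$.

Completing the square produces $(Q;Q)_\infty\,\mathrm{PE}[Q\chi/(1-Q)]$ and sets $\bar p_k=-p_k(U)$ in $\overline{s_{B'}}$. The latter becomes $(-1)^{|B|}s_B(U)$. Multiplying by $F$ and using $f=1+g$ gives $L_B$. The error estimate is the same as before. ∎

## 5 Theories without adjoint matter

### 5.1 Pure $U(N)$ gauge theory

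In the pure theory $\zeta(w)$ is replaced by $\zeta^\circ(w)=1/((1-w)(1-q/w))$. We mark the resulting operators with a circle. We write $H^{(n)}(B,v,m)$ and $H_{\rm mono}(B,v)$ for the resulting versions of $Z^{(n)}_{v,k}$ and $Z_{\rm mono}$. For $N=1$ we set $\theta=0$.

> **Theorem 4.** In the pure theory,
> $$H^{(n)}(B,v,m)=\frac{H_{\rm mono}(B+m\theta,v)}{(q;q)_m}+O(x^{n-C}).\tag{5.1}$$

The monopole formula for the mirror affine quiver [20] also suggests this limit. Here it follows from Theorem 3.

*Proof.* As a Laurent polynomial in $u$, $\zeta$ has top term $ux\zeta^\circ$. Put $\rho_\alpha=(N+1)/2-\alpha$, and number the places on a runner by $Nl+\alpha$. The number of inversions is the total displacement of the particles from the configuration with no inversions. So each configuration contributing to $X^{B'}Q^mT^v$ has

$$d=Nm+\rho\cdot(B-v)=m+\rho\cdot(B+m\theta-v)$$

inversions. Similarly, each term of $\widehat E_\lambda$ with shift $v$ has $\rho\cdot(\lambda-v)$ factors.

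Let $\omega_e=(1^e,0^{N-e})$. A monomial $Q^\ell U^\mu$ in $\Theta_e$ satisfies the inequality in (4.2). Every integer $a$ obeys $a(a-1)/2\ge\max(a-1,-a)$, so $\mu\le\omega_e+\ell\theta$ in dominance order. The monomials of $F$ obey $\mu\le\ell\theta$.

The $Q^m$ coefficient of $G_B$ is therefore $\sum_{\lambda\le B+m\theta}c_\lambda E_\lambda$, and each $c_\lambda$ has degree at most $m$ in $u$. Only the $u^m$ term of $c_{B+m\theta}$ can contribute to $u^d$. It comes from $\mathrm{PE}[gQU_1/U_N]$ and equals $(ux)^m/(q;q)_m$. Comparing coefficients of $u^d$ gives

$$[X^{B'}Q^m]\,\mathcal Z_n^\circ=\widehat E^{\,\circ}_{B+m\theta}/(q;q)_m+O(x^{n-C}),\tag{5.2}$$

and (5.1) follows from Lemma 1. ∎

In the index, $H^{(n)}$ carries the factor $x^d$ [21], and $(1-t)(1-q/t)$ is replaced by $1+q$ in (2.6). By (4.2) and (4.3), $v\le B+m\theta$ also holds at finite $n$, so $d\ge m$. Each order in $x$ thus receives finitely many instanton numbers, uniformly in $n$. We may then set $\bar Q=1/Q$ and obtain

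$$\lim_{n\to\infty}\mathcal I_B^{(n)}=\sum_{m,\bar m\ge0}\frac{x^{m+\bar m}\,Q^{m-\bar m}}{(q;q)_m(q;q)_{\bar m}}\ \mathcal I^\circ_{4d}(B+m\theta,\,B+\bar m\theta).\tag{5.3}$$

Here $\mathcal I^\circ_{4d}$ is (2.9) with the pure measure, and a line of charge $\lambda$ contributes $x^{\rho\cdot(\lambda-v)}H_{\rm mono}(\lambda,v)$.

**Examples.** For $N=1$ the sum gives $\mathrm{PE}[x(Q+Q^{-1})/(1-x^2)]$, the extra hypermultiplet of [6]. For $N\ge2$ the same instantons carry magnetic charge, so they do not factor out. For $N=2$, $B=0$ and $v=m\theta$, the right side of (5.1) is $1/(q;q)_m$, as found in appendix A of [6].

### 5.2 Adding fundamental matter

Fundamental hypermultiplets attached to the colour $c$ multiply each term by $\prod P(\phi)$. The product runs over the boxes of colour $c$, with $\phi=y^{v_\alpha-c}z_\alpha t_1^{j-1}t_2^{i-1}$ and $P(\phi)=\prod_f(1-x\phi/u_f)$. In $H_{\rm mono}$ it runs over the boxes of content $c$.

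> **Theorem 5.** Let $N\ge2$ and $B_N\le c\le B_1$. For any number of flavours, order by order in $x$,
> $$\lim_{n\to\infty}H^{(n)}(B,v,m)=H_{\rm mono}(B+m\theta,v)/(q;q)_m .$$

After shifting $c$ to zero, this covers in particular all traceless charges $B$.

*Proof.* Work modulo $x^L$, with $n$ large. All factors are regular at $x=0$, and $\zeta^\circ(x^aw_0)=O(x^{|a|-2})$. So a configuration survives only if all its inversions have bounded exponent.

There are at most $m$ holes at $s\le0$, and hence at most $|B|+m$ particles at $s>0$. Therefore $h_\alpha(s)=\max(-s,0)+O(1)$, and an inversion between $s$ and $s'$ has exponent $|s|-|s'|+O(1)$.

If a runner has an inversion between different sites, it has one between consecutive sites $s_0$ and $s_0-n$. Boundedness forces $s_0=n/2+O(1)$. It also excludes particles above $s_0$ and holes below $s_0-n$ on that runner. On every other runner, the exponents $B'_j$ force $|I_s|=\#\{B_\alpha\ge s\}$.

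A surviving configuration thus has three parts:

- $m$ particles near $n/2$, of charge $\mu$;
- a central configuration contributing to $\widehat E^{\,\circ}_B$;
- $m$ holes near $-n/2$, of charge $-\mu'$.

The weight of the two outer parts depends only on $z$ and on $z'$, which is $z$ shifted by the charges of the first two parts. Let $\mathcal K_{\mu\mu'}(z,z')$ be the sum of these outer weights.

To compute $\mathcal K$, consider the pure $U(2N)$ theory with independent fugacities $(z,z')$, with $B=0$ and with charge $(\mu,-\mu')$. All $m$ particles must lie on the first $N$ strands, and all $m$ holes on the last $N$. The inversions are then exactly those of $\mathcal K_{\mu\mu'}$. Applying (5.2) to this theory gives, modulo $x^L$,

$$\mathcal K_{\mu\mu'}(z,z')=\frac{1}{(q;q)_m}\,\big[(D_1^\circ)^m\big]_\mu(z)\ \big[(D^\circ_{N-1}D_N^{-1})^m\big]_{-\mu'}(z'),$$

where the brackets denote coefficients of shifts. We may specialize $z'$ to a shift of $z$, because the only denominators mixing the two sets are $1-y^nz_\alpha/z'_\beta$.

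Apart from the factor $1/(q;q)_m$, the outer parts can therefore be replaced by $m$ sites carrying $D_1^\circ$ above the centre and $m$ sites carrying $D^\circ_{N-1}$ below it. These are the configurations of $H_{\rm mono}(B+m\theta,v)$.

Finally, in a surviving configuration every box of colour $c$ has content $c$. The diagram $Y_\alpha$ has $h_\alpha(c)-\max(v_\alpha-c,0)$ such boxes. The flavour factor thus depends only on $v$ and $h(c)$, and the replacement preserves both because $B_N\le c\le B_1$. ∎

The perturbative factor converges by [6], so the flavoured index converges at each order in $Q$ and $\bar Q$. Here $H_{\rm mono}$ is the Young diagram sum used in [4, 6]. For conformal matter, the complete 4d bubbling term is known to contain further contributions [7, 8].

## 6 Conclusions and open questions

The large orbifold limit of the 5d index is a 4d 't Hooft line index at the non-perturbative level as well. The first Chern class supplies the 't Hooft charge, and the sum over monodromies supplies the sum over bubbling sectors. Wrapped instantons supply the operator (3.4), or the shift $B\to B+m\theta$ in the absence of adjoint matter.

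Several questions remain open. We have defined $\Psi_\pm$ by convergent products but have not evaluated them in closed form. The results with adjoint matter hold order by order in $Q$ and $\bar Q$, and we have not given a meaning to their resummation at $\bar Q=1/Q$. Formula (3.4) makes sense for any gauge group, and we expect it to hold at least for simply laced groups, but our proof applies only to $U(N)$.

## A Proof of Lemma 1

Place the particles of strand $\alpha$ at $s=v_\alpha+\lambda^\alpha_i-i+1$. The holes of strand $\beta$ are then at $s'=v_\beta+j-\tilde\lambda_j^\beta$. This is the standard bijection between tuples $\vec Y$ and configurations of charge $v$.

Adding a box of content $s$ moves a particle from $s$ to $s+1$, which multiplies the monomial by $\mathfrak q_s$. Since

$$K_{s-1}-K_s=\#\{B_\alpha\ge s\}-\#\{v_\alpha\ge s\},$$

the sector (2.5) has monomial $Q^mX^{B'}$. For $n=\infty$ the condition reads $|I_s|=\#\{B_\alpha\ge s\}$, and the weights $W(I)$ add up to a coefficient of $\widehat E_B$.

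It remains to compare the weights. The $i$-th particle has height $i-1$, and the $j$-th hole has height $\tilde\lambda^\beta_j$. After $z\to x^{-v}z$, the ratio $q\xi_\alpha(s)/\xi_\beta(s')$ is the argument in (2.3), and $b=s-s'$ is its power of $y$. Thus (2.3) is the product over particle–hole pairs with $n\mid b$ and $\lambda_i^\alpha\ge j$.

Fix $(\alpha,\beta,b)$ with $n\mid b$, and with either $b>0$, or $b=0$ and $\alpha>\beta$. As $s$ decreases, $h_\alpha(s)-h_\beta(s-b)$ performs a walk from $0$ to $d_*=v_\alpha-v_\beta-b$. Its up-steps are the pairs with labels $(\alpha,\beta,b)$, and its down-steps are those with labels $(\beta,\alpha,-b)$. Every relevant pair occurs in exactly one such walk.

Since $\zeta(w)=\zeta(q/w)$, an up-step and a down-step across the same edge $(d,d+1)$ have the same weight. For an up-step $\lambda^\alpha_i-j=d-d_*$, and for a down-step the corresponding quantity is $d_*-d-1$. So (2.3) counts the up-steps with $d\ge d_*$ and the down-steps with $d<d_*$, whereas $W(I)$ counts all up-steps.

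By (2.4), $d_*\le0$. Every edge with $d<d_*$ is therefore crossed equally often in both directions, and the two products agree. For $n=\infty$ only $b=0$ occurs, and the argument is the same. ∎

## B Proof of Lemma 3

### B.1 The wall $(\alpha,\beta,b)$

Put $w=p^bz_\alpha/z_\beta$ and $\tau=Q^bT_\alpha/T_\beta$. Pair row $l$ of strand $\beta$ with row $l+b$ of strand $\alpha$. Each pair of rows contributes $\mathsf d(XQ^l)$, where

$$\mathsf d(X)=1+X\big(T_\beta+\zeta(qw)\,Q^bT_\alpha\big)+X^2Q^bT_\alpha T_\beta .$$

With the rows in decreasing order,

$$\mathsf W=\prod_{l\ge0}\mathsf d(XQ^l)\ \prod_{l<0}\frac{\mathsf d(XQ^l)}{X^2Q^{2l+b}T_\alpha T_\beta}\ \cdot\ X^bQ^{b(b-1)/2}T_\alpha^b\prod_{\gamma\ne\alpha,\beta}\vartheta(XT_\gamma).\tag{B.1}$$

The monomial after the dot accounts for the shift of strand $\alpha$ by $b$ rows.

We use the rank one Macdonald series (cf. [22])

$$\Phi=\sum_{d\ge0}c_d(w)\,\tau^d,\qquad c_d(w)=\frac{(t;q)_d\,(tw;q)_d}{(q;q)_d\,(qw;q)_d}\Big(\frac qt\Big)^d .$$

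Its coefficients lie in $R$, and they satisfy

$$c_d(w/q)-c_d(w)=c_{d-1}(w)-\zeta(qw)\,c_{d-1}(qw).$$

Indeed, for $d\geq1$ both sides equal

$$w\Big(\frac qt-1\Big)\Big(\frac qt\Big)^{d-1}\frac{(t;q)_d\,(tw;q)_{d-1}}{(q;q)_{d-1}\,(w;q)_{d+1}} .$$

Hence $\mathsf d(X)\Phi=\Phi\,(1+XT_\beta)(1+XQ^bT_\alpha)$. We also have

$$T_\alpha^b\,\Phi(p/q)=\Phi(p)\,T_\alpha^b,\qquad \vartheta(Q^bs)\,s^b\,Q^{b(b-1)/2}=\vartheta(s).$$

Substituting these into (B.1) gives the required relation.

Above the wall $w\to0$, and below it $w\to\infty$. The stated error follows from the product form of $c_d$. The $q$-binomial theorem gives

$$\Phi_+=\frac{(q\tau;q)_\infty}{(q\tau/t;q)_\infty},\qquad \Phi_-=\frac{(t\tau;q)_\infty}{(\tau;q)_\infty},\qquad \Phi_+\Phi_-^{-1}=\mathrm{PE}[g\tau].$$

### B.2 The wall $\sigma=0$

Here the strands decouple. On each strand, the sum over charges gives $(Q;Q)_\infty\,\vartheta(XT_\alpha)$ by the triple product identity. The sum over diagrams is the $q,t$-Nekrasov–Okounkov formula [23, Theorem 1.3] (see also [24]). In terms of arm and leg lengths it reads

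$$\sum_\lambda Q^{|\lambda|}\prod_{\square\in\lambda}\zeta\big(p^{a(\square)+1}(q/p)^{-l(\square)}\big)=\mathrm{PE}\Big[\frac Q{1-Q}\,\zeta(p)\Big].$$

By (2.2), therefore,

$$\mathsf W(X;p)=\Theta(X)|_T\ \frac{\Phi(p)}{\Phi(p/q)},\qquad \Phi(p)=\mathrm{PE}\Big[\frac{NQ}{1-Q}\,\frac g{1-p}\Big].$$

The limits are $\Phi_+=\mathrm{PE}[NgQ/(1-Q)]$ and $\Phi_-=1$, with errors $O(x^{|\sigma|})$. ∎
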